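\documentclass[aps,prl,10pt,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Sopt}{\mathcal{S}^{\star}}
\newcommand{\Qopt}{\overline{\mathcal{Q}}^{\star}}
\newcommand{\Fopt}{\overline{\mathcal{F}}^{\star}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Protocol-optimal quantum connectivity of quantum networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum connectivity measure (QCM) and quantum-connected fraction (QCF) of Mondal, Shekhar and Santra rate a network by the entanglement that a given protocol delivers to its node pairs. We study them for the best protocol allowed by local operations and classical communication, when each edge holds one pure two-qubit state of concurrence $c$. For fully connected networks, and for random networks of growing average degree $k$, we obtain their limits exactly. At fixed $s=k\overline{c^2}$, the optimal concurrence between two nodes tends to $4e^{-s/4}(1-e^{-s/4})$ for $s\le4\ln2$, and to $1$ beyond. At fixed $k$, functional connectivity sets in at an edge-concurrence between $1/k-1/(3k^2)$ and $1/k$, whereas classical entanglement percolation and concurrence percolation need order $1/\sqrt{k}$. On random 3-regular networks the critical average concurrence is exactly $1/2$. Our upper bounds also show that every bounded-degree lattice has a minimum edge-concurrence below which no protocol creates long-distance entanglement. This answers an open question in entanglement percolation.
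\end{abstract}
\maketitle

{\it Introduction}: A path between two nodes of a quantum network is useful only if the entanglement along it can be turned into a good end-to-end state. Mondal, Shekhar and Santra \cite{MSS} quantified this functional connectivity by the quantum connectivity measure (QCM) and the quantum-connected fraction (QCF). Their main calculation gives the mean QCM and QCF of fully connected and random networks when entanglement is swapped along one path, with the best path approximated by a shortest one. In particular, a homogeneous fully connected network is functionally disconnected under this protocol whenever its edge-concurrence is below the task threshold.

These values describe one protocol. The limits of the network itself require an optimization over all local operations and classical communication (LOCC), which is the subject of entanglement percolation. Classical entanglement percolation (CEP) converts each edge to a singlet with some probability \cite{ACL}. On a random network of average degree $k$ it needs an edge-concurrence $c\approx\sqrt{2/k}$. Preprocessing by swaps or multipartite measurements lowers the threshold in several topologies \cite{CC,GHZ}. The lowest earlier threshold we know of in a tree-like geometry is that of concurrence percolation \cite{Meng}. It equals $1/\sqrt{k}$ between the root and the entire boundary of a Bethe lattice with branching number $k$. Much weaker edges can entangle nodes that are not specified in advance \cite{QRN}, but that is a different task. Recent work treats heterogeneous edges \cite{Rom}, the order of singlet conversions \cite{Shao} and unreliable operations \cite{Caesar}. The optimal protocol has remained unknown. It has also remained open whether a minimum entanglement per edge is needed for long-distance entanglement at all \cite{Review,Rom}.

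In this letter, we derive upper bounds that hold for every LOCC protocol and construct protocols that meet or nearly meet them. This gives the optimal QCM and QCF exactly for fully connected and large-degree random networks. For sparse random networks it places the onset of connectivity at $c\approx1/k$, and for lattices it proves that a minimum entanglement exists. All proofs are in the supplementary material.

{\it Families of pure-state quantum networks}: Each edge $e$ of a graph on $N$ nodes holds one copy of
\begin{equation}
|\psi_e\rangle=\sqrt{\lambda_e}\,|00\rangle+\sqrt{1-\lambda_e}\,|11\rangle,\qquad\lambda_e\ge\tfrac12,
\end{equation}
with concurrence $c_e=2\sqrt{\lambda_e(1-\lambda_e)}$. The nodes know the graph and the states. In a network family the $c_e$ are independent and identically distributed, with mean $\bar c$ and second moment $\overline{c^2}$.

In the \emph{random network} each pair of nodes is an edge independently with probability $k/N$. The case $k=N$ is the fully connected network. In the \emph{random regular network} each node has $k+1\ge3$ half-edges, which are paired uniformly at random. In both families $k$ is the branching number.

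{\it Optimal quantum connectivity}: We define the \emph{optimal connection strength} $\Sopt_{ij}$ as the supremum, over LOCC protocols involving all nodes, of the expected concurrence of a two-qubit state delivered to $i$ and $j$. As in Ref.~\cite{MSS}, each pair is assessed separately. For a task threshold $0\le\epsilon<1$, the mean optimal QCM and QCF of a family are
\begin{equation}
\Qopt=\E\big[\Sopt_{ij}\,\Theta(\Sopt_{ij}-\epsilon)\big],\qquad
\Fopt=\E\,\Theta(\Sopt_{ij}-\epsilon).
\end{equation}
Here $\E$ averages over the family, $i\ne j$ are any two nodes, and $\Theta(x)$ is $1$ for $x>0$ and $0$ otherwise. Swapping along a path has expected concurrence $\prod_ec_e$, so these quantities are at least as large as those of Ref.~\cite{MSS}.

{\it Analytical bounds on the optimal connection strength}: Let
\begin{equation}
\chi(\Lambda)=\begin{cases}2\sqrt{\Lambda(1-\Lambda)},&\Lambda\ge1/2,\\ 1,&\Lambda<1/2,\end{cases}
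\end{equation}
and let $\Lambda_i$ be the product of $\lambda_e$ over the edges at $i$ other than the edge $ij$. On every simple graph,
\begin{equation}\label{eq:ends}
\Sopt_{ij}\le c_{ij}+\chi(\Lambda_i)\,\chi(\Lambda_j),
\end{equation}
with $c_{ij}=0$ if there is no direct edge. The bottlenecks at the two end nodes therefore multiply.

To capture the loss with distance, write $\tanh z=\sum_lg_lz^l/l!$, so that $g_1=1$, $g_3=-2$, $g_5=16$ and $\tan z=\sum_l|g_l|z^l/l!$. Put $\tau_n(c)=\sum_l|g_l|\binom nlc^l$. If all degrees are at most $\Delta$ and all $c_e\le c$, then
\begin{equation}\label{eq:decay}
\Sopt_{ij}\le\tau_\Delta(c)\,\tau_{\Delta-1}(c)^{d(i,j)-1},
\end{equation}
where $d(i,j)$ is the graph distance. For $\Delta\le3$ we also have
\begin{equation}\label{eq:paths}
\Sopt_{ij}\le Z_{ij}+\tfrac13Z_{ij}^3,\qquad Z_{ij}=\sum_{\gamma}\prod_{e\in\gamma}c_e,
\end{equation}
where $\gamma$ runs over the self-avoiding paths from $i$ to $j$.

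These bounds start from the known expression of concurrence as an antisymmetric form on two copies of a state \cite{Wootters,Mintert}. They extend the determinant argument for chains \cite{VMC,Pure} to graphs with branches and loops. Exchange of the two copies imposes a parity rule at each node, which we use in the manner of the high-temperature expansion of the Ising model \cite{Fisher}.

Our lower bounds start from the fact that a Bell measurement on two partially entangled pairs sometimes produces a pair better than either \cite{Bose}. On a chain, repeated measurements make the logarithm of the Schmidt ratio perform a random walk \cite{Pure}. On a tree, we let each node forward only the best pair it receives. The walk then branches, and we show that good pairs travel arbitrarily far once $k\bar c>1$. We use these pairs to reach rare, well-connected hubs, and grow clusters of singlets from hub to hub until the clusters of $i$ and $j$ meet.

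{\it 1. Optimal connectivity of fully connected and large-degree networks}: Let $k\le N$ and the concurrence distribution of a random network depend on $N$. Suppose that all $c_e\le c_{\max}\to0$ and that $k\overline{c^2}\to s\in(0,\infty)$. Then $\Sopt_{ij}$ converges in probability to
\begin{equation}\label{eq:dense}
\mathcal S_\infty(s)=\begin{cases}4e^{-s/4}\big(1-e^{-s/4}\big),&s\le4\ln2,\\ 1,&s\ge4\ln2.\end{cases}
\end{equation}
It follows that, for $s\ne s_\epsilon$,
\begin{gather}
\Qopt\to\mathcal S_\infty(s)\,\Theta(s-s_\epsilon),\qquad\Fopt\to\Theta(s-s_\epsilon),\label{eq:denseQ}\\
s_\epsilon=4\ln\frac{2}{1+\sqrt{1-\epsilon}}.\nonumber
\end{gather}
Only the second moment of the concurrence distribution matters.

For $\epsilon=0.3$, the value used in Ref.~\cite{MSS}, we have $s_\epsilon\approx0.341$. A homogeneous fully connected network thus becomes functionally connected at $c\approx0.584/\sqrt N$, compared with $c=0.3$ for single-path swapping, and no protocol does better. CEP gives a vanishing connection strength for all $s<2$. The saturation point $s=4\ln2$ agrees at large degree with the one found in Ref.~\cite{Meng} for the root-to-boundary task. Here it is reached between two single nodes.

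{\it 2. Optimal connectivity of a sparse random network}: Now fix $k$ and the concurrence distribution, let $N\to\infty$, and put $\xi=(k\overline{c^2})^{1/2}$. For both the random and the random regular network,
\begin{align}
k\bar c>1\ &\Longrightarrow\ \liminf_N\E\Sopt_{ij}>0,\label{eq:super}\\
k\bar c<\frac{\arctan\xi}{\xi}\ &\Longrightarrow\ \lim_N\E\Sopt_{ij}=0.\label{eq:sub}
\end{align}
In the first case $\Qopt$ and $\Fopt$ stay bounded away from zero. This holds for every $\epsilon<1$ on the random network and for small $\epsilon$ on the regular one. In the second case both vanish for every $\epsilon>0$.

On the 3-regular network the conclusion of Eq.~(\ref{eq:sub}) holds for all $\bar c<1/2$. Its critical point is therefore exactly
\begin{equation}\label{eq:cubic}
\bar c_{\rm crit}=\tfrac12,
\end{equation}
whatever the shape of the distribution. For homogeneous edges at this degree, CEP needs $0.866$ and the Bethe-lattice value of Ref.~\cite{Meng} is $0.707$.

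For general $k$, the condition in Eq.~(\ref{eq:sub}) holds whenever $k\bar c\le0.81$, and also whenever $k(\bar c+\overline{c^2}/3)\le1$. For homogeneous edges and $k>1$ this gives
\begin{equation}\label{eq:window}
\frac1k-\frac1{3k^2}\le c_{\rm crit}\le\frac1k.
\end{equation}
At $k=10$, the degree used in Ref.~\cite{MSS}, the optimal threshold lies between $0.096$ and $0.1$. CEP needs $0.436$, and the Bethe-lattice value of Ref.~\cite{Meng} is $0.316$. Single-path swapping reaches only $\ln\epsilon/\ln c$ hops, so for $\epsilon>0$ its QCM vanishes as $N\to\infty$ at every $c<1$.

Equation~(\ref{eq:super}) also bears on the conjecture that CEP is optimal when the edges are sufficiently heterogeneous \cite{Rom}. CEP requires $k\,\E[1-\sqrt{1-c^2}]>1$, and $1-\sqrt{1-c^2}<c$ for $0<c<1$. Hence every distribution not supported on $\{0,1\}$ has a range of $k$ in which CEP fails on the random network while our protocol succeeds.

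{\it Application to lattice-based quantum networks}: By Eq.~(\ref{eq:decay}), entanglement decays exponentially with distance under every LOCC protocol once $\tau_{\Delta-1}(c)<1$. Since $\tau_n(c)\le\tan(nc)$ for $nc<\pi/2$, it suffices that
\begin{equation}
c<\frac{\pi}{4(\Delta-1)}.
\end{equation}
This answers the minimum-entanglement question of Refs.~\cite{Review,Rom} for all bounded-degree networks of pure two-qubit states. Each node then has a bounded number of useful partners, so the optimal QCM and QCF are $O(1/N)$ for every $\epsilon>0$.

Using $\tau_3=3c+2c^3$ and $\tau_5=5c+20c^3+16c^5$, long-distance entanglement is impossible for $c\le0.312$ on the square lattice and for $c\le0.177$ on the triangular and simple cubic lattices. On the honeycomb lattice the number of $n$-step self-avoiding walks is $(2+\sqrt2)^{n/2+o(n)}$ \cite{DCS}. There Eq.~(\ref{eq:paths}) gives exponential decay for all $c<(2+\sqrt2)^{-1/2}\approx0.541$.

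{\it Discussions and Conclusion}: Optimizing over protocols reveals two scales in a random quantum network. Long-range entanglement first becomes possible at $k\bar c\approx1$. It becomes strong for typical pairs when $k\overline{c^2}$ is of order one. At large degree it is then limited only by the edges at the two end nodes.

Some questions remain. We have not closed the window in Eq.~(\ref{eq:window}) at finite $k$, except for 3-regular networks, and we conjecture that $k\bar c=1$ is always the critical point. Our lattice bounds are not claimed to be sharp. Just above the onset the QCM is small for weak edges, and our protocols may need very large $N$, since we prove no rate of convergence. They also assume pure states, perfect operations and unrestricted classical communication. The upper bounds hold at every size and continue to apply when the operations are noisy.

\newpage
\section{Supplementary material}

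\subsection{Two-copy expansion of the connection strength}

Let $\Psi=\bigotimes_e\psi_e$. The Kraus operators of an LOCC protocol are products $K^\omega=\bigotimes_vK_v^\omega$ with $\sum_\omega K^{\omega\dagger}K^\omega=I$. Concurrence is convex, so measuring all discarded systems and announcing all outcomes cannot lower its expectation. We may therefore assume that $K^\omega_v$ maps to $\mathbb C^2$ for $v=i,j$ and to $\mathbb C$ otherwise.

With $J=|0\rangle\langle1|-|1\rangle\langle0|$, define a linear functional on two copies of the network by
\begin{equation}
b_\omega(\alpha\otimes\alpha')=(K^\omega\alpha)^{T}(J\otimes J)(K^\omega\alpha').
\end{equation}
Viewing $K^\omega\Psi$ as a $2\times2$ matrix, $b_\omega(\Psi\otimes\Psi)=2\det(K^\omega\Psi)$. The expected concurrence of the protocol is therefore $\sum_\omega|b_\omega(\Psi\otimes\Psi)|$. We use two properties of $b_\omega$.

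First, let $\|X\|$ be the trace norm of a two-copy vector $X$, viewed as a matrix with one index for each copy. This norm is multiplicative over edges. We have $|b_\omega(\alpha\otimes\alpha')|\le|K^\omega\alpha|\,|K^\omega\alpha'|$, and by Cauchy--Schwarz the sum over $\omega$ is at most $|\alpha||\alpha'|$. The singular value decomposition of $X$ then gives
\begin{equation}\label{eq:norm}
\sum_\omega|b_\omega(X)|\le\|X\|.
\end{equation}

Second, let $T_v$ exchange the two copies of all qubits at node $v$. The functional $b_\omega$ is a product of bilinear forms, antisymmetric at $i$ and $j$ and symmetric elsewhere. Hence
\begin{equation}\label{eq:parity}
b_\omega\circ T_v=\begin{cases}-b_\omega,&v\in\{i,j\},\\ +b_\omega,&\text{otherwise}.\end{cases}
\end{equation}

For one edge, write $R_e=\psi_e\otimes\psi_e=A_e+B_e$, where
\begin{equation}
A_e=\frac{c_e}4\big(|00\rangle|11\rangle+|11\rangle|00\rangle-|01\rangle|10\rangle-|10\rangle|01\rangle\big)
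\end{equation}
and the two kets refer to the two copies. Exchanging the copies at either end of $e$ sends $A_e\to-A_e$ and fixes $B_e$. The norms are $\|R_e\|=1$ and $\|A_e\|=c_e$. For an edge set $W$ we write $R_W$, $A_W$ and $B_W$ for the tensor products, and we omit the symbol $\otimes$ between different edges.

Let $W$ be a set of edges at $v$, and let $Y$ be a two-copy vector on all other edges. We call $v$ \emph{unbalanced} in $Y$ if $T_vY=\pm Y$ with the sign opposite to that in Eq.~(\ref{eq:parity}). In that case $b_\omega(YX)=0$ for every $T_v$-invariant vector $X$ on $W$. This gives two rules at an unbalanced node.

\emph{Expansion rule.} We have
\begin{equation}\label{eq:expand}
b_\omega(YR_W)=\sum_{U\subseteq W,\ |U|\ \rm odd}g_{|U|}\,b_\omega(YA_UR_{W\setminus U}).
\end{equation}
To see this, expand both sides in the terms $b_\omega(YA_HB_{W\setminus H})$ with $H\subseteq W$. Terms with $|H|$ even vanish. A term with $|H|=n$ odd has coefficient $1$ on the left and $\sum_l\binom nlg_l$ on the right. These agree because $\cosh z\tanh z=\sinh z$.

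\emph{Truncation rule.} Let $\Lambda=\prod_{e\in W}\lambda_e$. There is a vector $X_W$, independent of $Y$ and $\omega$, such that
\begin{equation}\label{eq:trunc}
b_\omega(YR_W)=b_\omega(YX_W),\qquad\|X_W\|=\chi(\Lambda).
\end{equation}
For $\Lambda<1/2$ take $X_W=R_W$. Otherwise subtract from $R_W$ the $T_v$-invariant vector $(2\Lambda-1)|0\cdots0\rangle|0\cdots0\rangle$. Write $\bigotimes_{e\in W}\psi_e=\sqrt\Lambda\,|0\cdots0\rangle+\sqrt{1-\Lambda}\,|\phi\rangle$. In the basis $|0\cdots0\rangle,|\phi\rangle$, the resulting matrix has both diagonal entries $1-\Lambda$ and both off-diagonal entries $\sqrt{\Lambda(1-\Lambda)}\ge1-\Lambda$. Its trace norm is $2\sqrt{\Lambda(1-\Lambda)}$, as claimed.

We will also need
\begin{equation}\label{eq:chi}
\chi(\Lambda)^2\le\sum_{e\in W}c_e^2.
\end{equation}
Indeed, $\lambda_e\ge\max(\Lambda,\frac12)$ and $\sum_e(1-\lambda_e)\ge1-\Lambda$. Thus $\sum_ec_e^2\ge4\max(\Lambda,\frac12)(1-\Lambda)\ge\chi(\Lambda)^2$.

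\subsection{Derivation of the upper bounds}

\emph{Equation~(\ref{eq:ends}).} If there is no edge $ij$, add one in the state $|00\rangle$. Split $R_{ij}$ into the part $\lambda_{ij}|00\rangle|00\rangle+(1-\lambda_{ij})|11\rangle|11\rangle$, of norm $1$, and a remainder of norm $c_{ij}$. By Eq.~(\ref{eq:norm}) the remainder contributes at most $c_{ij}$. The first part is invariant under exchange at either end, so it leaves both $i$ and $j$ unbalanced. Apply Eq.~(\ref{eq:trunc}) to the other edges at $i$, and then to those at $j$. By Eq.~(\ref{eq:norm}) this part contributes at most $\chi(\Lambda_i)\chi(\Lambda_j)$.

\emph{Equation~(\ref{eq:decay}).} Let $E$ be the set of all edges. We rewrite $b_\omega(R_E)$ in steps, as a linear combination of terms $b_\omega(A_UR_{E\setminus U})$ with coefficients independent of $\omega$. The weight of a term is the modulus of its coefficient times $\prod_{e\in U}c_e$. By Eq.~(\ref{eq:norm}), the total weight bounds $\Sopt_{ij}$.

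The first step applies Eq.~(\ref{eq:expand}) at $i$ and gives total weight at most $\tau_\Delta(c)$. Suppose that after $n<d(i,j)$ steps each $U$ touches $i$ and touches only nodes within distance $n$ of $i$. If $i$ has even degree in $U$, then $i$ is unbalanced. Otherwise some other node has odd degree in $U$. That node is not $j$, so it is unbalanced. In both cases we have an unbalanced node that touches $U$, and it has at most $\Delta-1$ edges outside $U$. Applying Eq.~(\ref{eq:expand}) to those edges multiplies the weight by at most $\tau_{\Delta-1}(c)$ and preserves the hypothesis with $n+1$. After $d(i,j)$ steps we obtain Eq.~(\ref{eq:decay}).

\emph{Equation~(\ref{eq:paths}).} Expand $R_E=\sum_HA_HB_{E\setminus H}$. By Eq.~(\ref{eq:parity}), a term contributes only if $H$ has degree $1$ or $3$ at $i$ and $j$, and degree $0$ or $2$ elsewhere. Following an edge of $H$ out of $i$ then leads either to $j$ or back to $i$, and the returning edges come in pairs. So $H$ contains $n\in\{1,3\}$ paths from $i$ to $j$, they are edge-disjoint, and $n-2\binom n3=1$. Insert this identity and use $\sum_{H\supseteq U}A_HB_{E\setminus H}=A_UR_{E\setminus U}$ to get
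\begin{equation}
b_\omega(R_E)=\sum_\gamma b_\omega(A_\gamma R_{E\setminus\gamma})-2\sum_\Gamma b_\omega(A_\Gamma R_{E\setminus\Gamma}).
\end{equation}
The second sum is over unordered triples of edge-disjoint paths, with union $\Gamma$. Equation~(\ref{eq:norm}) bounds the total by $Z_{ij}+2Z_{ij}^3/6$.

\emph{Tree-like neighborhoods.} Suppose that the nodes within distance $r+1$ of $i$ induce a tree that does not contain $j$, and root it at $i$. For $v$ at depth $r$, let $x_v=\chi(\prod_u\lambda_{vu})$, where $u$ runs over the children of $v$. At smaller depth let
\begin{equation}\label{eq:tree}
x_v=\sum_{U}|g_{|U|}|\prod_{u\in U}c_{vu}x_u,
\end{equation}
where $U$ runs over the sets of children of odd size. We claim that $\Sopt_{ij}\le x_i$.

Let $E_v$ be the set of tree edges below $v$. We show by induction that there is a vector $X_v$ with $\|X_v\|\le x_v$ such that $b_\omega(YR_{E_v})=b_\omega(YX_v)$ whenever $v$ is unbalanced in $Y$. At depth $r$ this is Eq.~(\ref{eq:trunc}). At smaller depth, apply Eq.~(\ref{eq:expand}) to the edges from $v$ to its children. In the term labeled by $U$, the factor $A_{vu}$ makes each child $u\in U$ unbalanced. We may thus replace $R_{E_u}$ by $X_u$ for these children, one at a time. The resulting sum defines $X_v$, and its norm is at most Eq.~(\ref{eq:tree}). The root is unbalanced in every $Y$, because $T_i$ acts trivially outside $E_i$. Equation~(\ref{eq:norm}) now proves the claim.

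\subsection{Growth of singlet clusters in a random network}

A \emph{pair} is a pure two-qubit state. If its Schmidt weights are $p\ge1-p$, its \emph{imbalance} is $L=\ln[p/(1-p)]$. The imbalance of the edge $e$ is denoted $\beta_e$. We use three standard operations.

(a) \emph{Filtering} \cite{Vidal} raises the smaller Schmidt weight from $\mu$ to $\mu'\le1/2$ with probability $\mu/\mu'$. In particular, it gives a singlet with probability $2/(1+e^L)\ge e^{-L}$.

(b) \emph{Concentration} \cite{Nielsen,Meng} acts on several pairs shared by the same two nodes, whose larger weights have product $\Lambda$. It turns them with certainty into one pair of larger weight $\max(\Lambda,1/2)$, and hence of concurrence $\chi(\Lambda)$.

(c) \emph{Swapping} a pair with an edge $e$, by a Bell measurement in the Schmidt bases \cite{Bose}, gives imbalance $|L-\beta_e|$ with probability
\begin{equation}\label{eq:q}
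q=p(1-\lambda_e)+(1-p)\lambda_e\ge1-\lambda_e,
\end{equation}
and imbalance $L+\beta_e$ otherwise. The expected concurrence is the product of the two input concurrences.

\emph{Revealing the graph.} In this subsection $k$ and the concurrence distribution are fixed. We reveal the graph only as the protocol uses it. A node is \emph{discovered} if it is $i$, $j$ or an endpoint of a revealed edge. In the random network, to \emph{open} a node is to reveal its edges to undiscovered nodes. In the regular network it is to pair its free half-edges. A node other than $i,j$ is \emph{fresh} if it is unopened and has exactly one revealed edge.

Let $D$ be Poisson with mean $k$ for the random network, and let $D=k$ for the regular one. Suppose that $n$ nodes have been discovered. Given the past, opening a fresh node produces $D$ edges to distinct new nodes, with independent concurrences, up to an error $O(n/N)$ in total variation. For the random network this is the Poisson approximation to ${\rm Bin}(N-n,k/N)$. For the regular network the error is the chance of a \emph{collision}, in which a half-edge is paired to a node already discovered. An opening with a collision destroys the freshness of at most $k$ other nodes.

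We call the Galton--Watson tree with offspring $D$ the \emph{ideal tree}. Bounded-depth neighborhoods of $i$ and $j$ converge in total variation to two independent ideal trees, except that the roots have $k+1$ children in the regular case.

\emph{Cluster lemma.} Let $k\bar c>1$. There is a number $z\in(0,1)$, depending only on the family, with the following property. Suppose that a bounded number of nodes have been discovered, and let $\mathcal A_1,\dots,\mathcal A_n$ be disjoint sets of fresh nodes. Then an LOCC protocol that uses only unrevealed edges achieves the following with probability at least
\begin{equation}\label{eq:lemma}
\prod_{l=1}^n\big(1-z^{|\mathcal A_l|}\big)-o(1).
\end{equation}
It builds disjoint node sets $\mathcal C_l\supseteq\mathcal A_l$, in which every node is joined to $\mathcal A_l$ by a path of singlets inside $\mathcal C_l$. It also builds a singlet between every two of these sets.

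The proof has four steps.

\emph{Step 1: a branching random walk.} Choose $c_0\in(0,1)$ with $\kappa=k\,\E[c;\,c\ge c_0]>1$, and call an edge \emph{strong} if $c_e\ge c_0$. Strong edges have $\beta_e\le\beta_0$, the imbalance that corresponds to $c_0$. Give each edge of the ideal tree an independent uniform variable $\zeta_e\in[0,1]$. On a strong edge set $y_e=-\beta_e$ if $\zeta_e\le1-\lambda_e$, and $y_e=\beta_e$ otherwise. The two probabilities are
\begin{equation}
1-\lambda_e=\tfrac12c_ee^{-\beta_e/2},\qquad\lambda_e=\tfrac12c_ee^{\beta_e/2}.
\end{equation}

Call a downward path of $\ell$ edges \emph{good} if its edges are strong and $\Sigma=\sum_ey_e\le0$. The expected number of good paths from a node is $\kappa^\ell\,\widetilde\E[e^{\Sigma/2};\,\Sigma\le0]$. Under $\widetilde\E$ the edges are independent and strong, their concurrence distribution is reweighted by $c$, and the signs of the $y_e$ are fair. Then $\Sigma$ is symmetric with variance at most $\ell\beta_0^2$. By Chebyshev's inequality it lies in $[-2\beta_0\sqrt\ell,0]$ with probability at least $3/8$. The expected number of good paths is therefore at least $\frac38\kappa^\ell e^{-\beta_0\sqrt\ell}$. Fix $\ell$ so that this exceeds $1$.

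We now use the block construction familiar from branching random walks \cite{BRW}. Call a node \emph{good} if it is reached from the root by a succession of good paths. The good nodes form a Galton--Watson process of mean larger than $1$. Such a process survives with some probability $\theta>0$, and on survival its generation sizes tend to infinity almost surely \cite{AN}. Along the path to a good node, every partial sum of the $y_e$ is at most $\ell\beta_0$.

\emph{Step 2: reaching a hub.} Fix $m$, and choose $h$ with $2^h\ge m$. For each node at depth $r$, try to filter all edges in the $h$ levels below it to singlets. Call the node a \emph{hub} if singlets now join it to at least $m$ nodes at depth $r+h$. A complete binary tree of singlets has positive probability. Nodes at depth $r$ are thus hubs with a probability $p_{\rm hub}>0$ that does not depend on $r$, independently of each other and of the levels above. By Step 1 we can choose a multiple $r$ of $\ell$ such that a good hub exists with probability at least $\theta/2$.

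Each hub prepares a local pair with $L=0$. We then work upward, level by level. A node that holds a pair swaps it with the edge to its parent, provided that edge is strong. The parent keeps the received pair of least imbalance.

Realize the outcome $|L-\beta_e|$ of each swap as the event $\zeta_e\le q$. This is legitimate because $q$ does not depend on $\zeta_e$. By Eq.~(\ref{eq:q}), the new imbalance is at most
\begin{equation}
|L+y_e|\le\max(L+y_e,\beta_0).
\end{equation}
By induction, for every path of strong edges $e_1,\dots,e_r$ from the root to a hub,
\begin{equation}
L_{\rm root}\le\beta_0+\max_{0\le t\le r}(y_{e_1}+\dots+y_{e_t}).
\end{equation}
If a good hub exists, the root thus shares a pair of imbalance at most $(\ell+1)\beta_0$ with some hub. It then tries to filter this pair to a singlet.

We call the whole procedure an \emph{attempt}. A successful attempt joins the root by singlets to $m$ fresh nodes. Its probability is at least
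\begin{equation}
2\sigma:=\tfrac12\theta e^{-(\ell+1)\beta_0},
\end{equation}
which does not depend on $m$. We may therefore fix $m\ge2/\sigma$. Finally, we abandon an attempt as soon as it has discovered $M$ nodes. The constant $M$ is chosen so large that the success probability is still at least $\sigma$.

\emph{Step 3: growth in the finite network.} Declare the nodes of $\mathcal A_1$ \emph{active}. Repeatedly remove one active node and make an attempt rooted there, abandoning it if an opening has a collision. On success, add the hub and its tree of singlets to $\mathcal C_1$, and declare $m$ of its fresh nodes active. Nodes that lose their freshness cease to be active. Stop when no active node is left, or after $t_N=\lfloor N^{2/3}\rfloor$ attempts. Then do the same for $\mathcal A_2,\dots,\mathcal A_n$.

Only $O(t_N)$ nodes are ever discovered, so each attempt agrees with an ideal one up to an error $O(N^{-1/3})$. Let $a_t$ be the number of active nodes of the current cluster after $t$ attempts. Since $\sigma m>1$, there are $z,\varrho\in(0,1)$ with $z^{-1}(1-\sigma+\sigma z^m)<\varrho$. The increments of $a_t$ are always at least $-1-k$. Hence, for large $N$ and while $a_t>0$,
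\begin{equation}
\E[z^{a_{t+1}}\mid\text{past}]\le\varrho\,z^{a_t}.
\end{equation}
By optional stopping, $a_t$ reaches $0$ with probability at most $z^{a_0}$. By Markov's inequality, the process survives but ends with $a_{t_N}\le2\delta t_N$ with probability at most $(\varrho z^{-2\delta})^{t_N}$. This tends to zero for a small fixed $\delta>0$.

In the regular network the clusters can disturb one another through collisions. The bounded sets $\mathcal A_l$ stay fresh until their turn with probability $1-O(t_N/N)$. The expected total number of collisions is $O(t_N^2/N)=o(t_N)$. So, with the probability in Eq.~(\ref{eq:lemma}), all $n$ clusters finish with at least $\delta t_N$ active nodes.

\emph{Step 4: joining the clusters.} In the random network, no pair of active nodes has been examined. Two clusters have at least $(\delta t_N)^2$ such pairs between them. Each is an edge that filters to a singlet with probability $\Omega(1/N)$, independently.

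In the regular network, for every two clusters we pair $\lfloor\delta t_N/(2n^2)\rfloor$ free half-edges of the first, one at a time. Every cluster keeps at least $\delta t_N/2$ free half-edges throughout. Each pairing therefore lands in the second cluster and filters to a singlet with conditional probability $\Omega(t_N/N)$.

In both families, two given clusters remain unjoined with probability at most $\exp[-\Omega(t_N^2/N)]\to0$. This proves the lemma.

\subsection{Optimal connectivity of fully connected and large-degree networks}

Note that $\mathcal S_\infty(s)=\chi(e^{-s/4})^2$.

\emph{Upper bound.} As $c_{\max}\to0$, both $-\ln\lambda_e$ and $1-\lambda_e$ equal $(1+o(1))c_e^2/4$, uniformly in $e$. The sum of $c_e^2$ over the edges at $i$ has mean $s+o(1)$ and variance at most $c_{\max}^2k\overline{c^2}\to0$. Hence $\Lambda_i$ and $\Lambda_j$ tend to $e^{-s/4}$ in probability. By Eq.~(\ref{eq:ends}),
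\begin{equation}\label{eq:upper}
\E\max(\Sopt_{ij}-\mathcal S_\infty,0)\to0.
\end{equation}

\emph{Reduction to a sparse network.} Fix $s'<s$ and a small $\mu>0$. For large $N$, filter every edge to smaller Schmidt weight $\mu$. Each pair of nodes then shares such a state independently, with probability $(s/4+o(1))/(\mu N)$. Discarding some of them at random leaves a homogeneous random network with the fixed average degree $k'=s'/(4\mu)$. Its edges have concurrence $c'=2\sqrt{\mu(1-\mu)}$ and imbalance $\beta=\ln[(1-\mu)/\mu]$. For small $\mu$ we have $k'c'>1$, so the cluster lemma applies with some $z<1$.

\emph{Collecting pairs at the end nodes.} Call a pair of imbalance $\beta/2$ a \emph{carrier}, and let $\eta$ be its smaller Schmidt weight. Since $|\beta/2-\beta|=\beta/2$, swapping a carrier with an edge returns a carrier with probability $q=(1-\eta)\mu+\eta(1-\mu)$. As $\mu\to0$, both $\eta$ and $q$ are asymptotic to $\sqrt\mu$. Therefore
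\begin{equation}\label{eq:carrier}
k'q\to\infty,\qquad k'q\eta\to s'/4.
\end{equation}

Create hubs at depth $r+1$ below $i$ as in Step 2, now with an arbitrary size parameter $m'$. Each hub prepares a local carrier. Every node other than $i$ that holds a carrier swaps one of them toward its parent. On the ideal tree, let $w_t$ be the probability that a node $t$ levels above the hubs holds a carrier. Then
\begin{equation}
w_0=p_{\rm hub}>0,\qquad w_{t+1}=1-e^{-k'qw_t}.
\end{equation}
This map is increasing and concave. For $k'q>1$, $w_t$ converges to its positive fixed point $w$, whatever the value of $m'$. Moreover $w\to1$ as $k'q\to\infty$.

Node $i$ keeps all the carriers it receives. Their number $n_i$ is Poisson with mean $k'qw_r$, and they end at distinct hubs. The same procedure gives $j$ an independent number $n_j$ of carriers.

\emph{Merging the pairs.} Apply the cluster lemma to the sets of $m'$ fresh nodes attached to these $n_i+n_j$ hubs. The average failure probability is at most $2k'z^{m'}+o(1)$. Suppose that it succeeds and that $n_i,n_j\ge1$. Then the hubs of $i$ lie on one tree of singlets, and the hubs of $j$ lie on a disjoint one. A further singlet joins a node $v_i$ of the first tree to a node $v_j$ of the second.

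Process the first tree from its leaves toward $v_i$. Each node concentrates the pairs it shares with $i$ into one, and teleports its qubit to the next node. This uses each singlet at most once. At the end, $i$ and $v_i$ share a pair of larger weight $\max[(1-\eta)^{n_i},1/2]$. Do the same for $j$, teleport from $v_j$ to $v_i$, and swap. We obtain
\begin{equation}
\liminf_N\E\Sopt_{ij}\ge\big[\E\,\chi\big((1-\eta)^{n_i}\big)\big]^2-2k'z^{m'}.
\end{equation}

Now let $r\to\infty$, then $m'\to\infty$, and then $\mu\to0$. By Eq.~(\ref{eq:carrier}), the mean of $\eta n_i$ tends to $s'/4$ and its variance tends to $0$. The right side thus tends to $\chi(e^{-s'/4})^2$. Letting $s'\to s$ gives $\liminf_N\E\Sopt_{ij}\ge\mathcal S_\infty$. Together with Eq.~(\ref{eq:upper}), this yields $\E|\Sopt_{ij}-\mathcal S_\infty|\to0$, which proves Eqs.~(\ref{eq:dense}) and (\ref{eq:denseQ}).

\subsection{Optimal connectivity of a sparse random network}

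\emph{Above the threshold.} Let $k\bar c>1$. Open $i$ and $j$, and try to filter their edges to singlets. Let $\mathcal A_1$ and $\mathcal A_2$ be the sets of neighbors reached in this way. If the protocol of the cluster lemma succeeds, a path of singlets joins $i$ to $j$, and swapping along it delivers a singlet. In the limit the two sizes are independent, and each is distributed as a variable $a$ that is positive with positive probability. Thus
\begin{equation}
\liminf_N\E\Sopt_{ij}\ge(1-\E z^{a})^2>0.
\end{equation}
This is Eq.~(\ref{eq:super}). The claim for small $\epsilon$ follows from $\Fopt\ge\Qopt\ge\E\Sopt_{ij}-\epsilon$.

On the random network, take any $\epsilon<1$. Condition on the event that $i$ and $j$ each have at least $n$ strong edges, which has positive limiting probability for every $n$. A strong edge filters to a singlet with probability at least $e^{-\beta_0}$. The conditional mean of $\Sopt_{ij}$ is therefore asymptotically at least
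\begin{equation}
\Big[1-\big(1-(1-z)e^{-\beta_0}\big)^n\Big]^2,
\end{equation}
which exceeds $\epsilon$ for large $n$. Applying $\Sopt_{ij}\Theta(\Sopt_{ij}-\epsilon)\ge\Sopt_{ij}-\epsilon$ on this event shows that $\Qopt$ and $\Fopt$ stay bounded away from zero.

\emph{Below the threshold.} Fix $r$. With probability $1-o(1)$, the nodes within distance $r+1$ of $i$ induce a tree that does not contain $j$. Since $\Sopt_{ij}\le\min(1,x_i)$ on this event, we get $\limsup_N\E\Sopt_{ij}\le\E x_i$, where Eq.~(\ref{eq:tree}) is evaluated on the ideal tree.

Let $\bar x_t$ be the mean of $x_v$ for a non-root node at depth $r-t$. Equation~(\ref{eq:chi}) and Jensen's inequality give $\bar x_0\le\xi$. The factors in each term of Eq.~(\ref{eq:tree}) are independent, and $\E\binom Dl\le k^l/l!$. Hence, as long as $k\bar c\,\bar x_t<\pi/2$,
\begin{equation}\label{eq:rec}
\bar x_{t+1}=\sum_l|g_l|\,\E\binom Dl(\bar c\,\bar x_t)^l\le\tan(k\bar c\,\bar x_t).
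\end{equation}
The hypothesis of Eq.~(\ref{eq:sub}) gives $\nu:=\tan(k\bar c\,\xi)/\xi<1$. By convexity of the tangent, $\tan(k\bar cx)\le\nu x$ on $[0,\xi]$, so $\bar x_t\le\nu^t\xi$. For large $r$ the root satisfies $\E x_i\le\tan[(k+1)\bar c\,\bar x_{r-1}]$, which tends to $0$ as $r\to\infty$. This proves Eq.~(\ref{eq:sub}).

On the 3-regular network $D=2$, and the equality in Eq.~(\ref{eq:rec}) reads $\bar x_{t+1}=2\bar c\,\bar x_t$. The same conclusion then holds for every $\bar c<1/2$. With Eq.~(\ref{eq:super}), this proves Eq.~(\ref{eq:cubic}).

It remains to check the two simplified conditions. If $k\bar c\le0.81$, then $\xi\le\sqrt{k\bar c}\le0.9$. Since $\arctan\xi/\xi$ is decreasing, it is at least $\arctan(0.9)/0.9>0.81$. Next, $\arctan\xi/\xi>1-\xi^2/3$ for $\xi>0$, so $k(\bar c+\overline{c^2}/3)\le1$ is also sufficient. For homogeneous edges this holds when $c\le1/k-1/(3k^2)$, which gives Eq.~(\ref{eq:window}).

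\end{document}
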